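\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Commutators of disks]{Commutators of disks: a short proof of the Embedded Manifold Plus Construction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57Q10; Secondary 57Q35, 57Q40}
\keywords{plus construction, perfect group, one-sided $h$-cobordism, regular neighborhood}

\begin{abstract}
A theorem of Guilbault and Tinsley says that if a finitely normally generated perfect subgroup of the fundamental group of a closed boundary component dies in a manifold of dimension at least six, then that manifold contains a plus cobordism killing the subgroup. We give a short proof in which the cobordism appears as a regular neighborhood of a polyhedron. It involves no framings, intersection numbers or handle moves, and assumes neither the $s$-cobordism theorem nor the existence of abstract plus cobordisms. The same argument embeds the generalized plus constructions of those authors.
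\end{abstract}
\maketitle

\section{Introduction}

In this paper we locate plus cobordisms inside a given manifold by constructing their spines. The method rests on a small observation: the commutator of two null-homotopic loops has a preferred null-homotopy. Disks obtained in this way serve as the $2$-cells of a Quillen plus construction whose $3$-cells map into the manifold automatically. General position converts that complex into a subpolyhedron, and the cobordism is a regular neighborhood of it. The outcome is a short proof of the following theorem of Guilbault and Tinsley (\cite[Th.~3.2]{GT06}, \cite[Th.~1.1]{GT13}), which underlies their characterization of pseudo-collarable manifolds.

\begin{theorem}[Embedded Manifold Plus Construction]\label{main}
Suppose $B$ is a closed boundary component of a connected $n$-manifold $R$, where $n\geq6$. Let $K$ be a perfect subgroup of $\pi_1(B)$ which is the normal closure of finitely many elements and maps trivially to $\pi_1(R)$. Then $R$ contains a plus cobordism $(W,A,B)$, with the given $B$ as a boundary component, such that $\pi_1(B)\to\pi_1(W)$ has kernel $K$.
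\end{theorem}

\begin{remark}
(a) By a \emph{plus cobordism} $(W,A,B)$ we mean a compact manifold $W$ with $\partial W=A\sqcup B$ for which $A\hookrightarrow W$ is a simple homotopy equivalence.

\noindent(b) The ideas we combine are classical. Lemma~\ref{disk} is an explicit form of the extension property of Quillen's construction \cite{Qu}, \cite[Prop.~3.1]{HH}, and its commutator trick comes from the theory of universal central extensions \cite[\S5]{Mi2}. Our treatment of double points is a low-dimensional case of Stallings' method for embedding a complex up to simple homotopy type \cite{St}; see also \cite{Wa1}. Both are proved here in full. What we offer is the observation that together they give the theorem.
\end{remark}

Earlier proofs are compared with this one at the start of Section~\ref{sec:main}. In Section~\ref{sec:gen} we show that a change in one formula also yields the generalized embedding theorem \cite[Th.~5.3]{GT13}.

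\section{Preliminaries}

Here we fix notation and state the textbook facts on which the proof depends. They concern:
\begin{itemize}
\item second relative homotopy groups,
\item general position and regular neighborhoods, and
\item torsion and duality.
\end{itemize}
As in \cite{GT13}, manifolds and embeddings are piecewise-linear. The letters $R$, $B$ and $n$ always have the meaning given in Theorem~\ref{main}. We write $\pi=\pi_1(B,\ast)$ and $[x,y]=xyx^{-1}y^{-1}$.

\subsection{Second relative homotopy groups}
For a space $Z\supseteq B$ there is an exact sequence
\[
\pi_2(B)\longrightarrow\pi_2(Z)\overset{\iota}{\longrightarrow}\pi_2(Z,B)\overset{\partial}{\longrightarrow}\pi\longrightarrow\pi_1(Z).
\]
The group $\pi$ acts naturally on $\pi_2(Z,B)$, and Whitehead's identity \cite[Lemma~4.39]{Ha} says that
\begin{equation}\label{white}
xyx^{-1}=(\partial x)\cdot y\qquad\text{for all }x,y\in\pi_2(Z,B).
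\end{equation}
In particular $\ker\partial$ is central. Consequently
\begin{equation}\label{comm}
[x,y]\text{ depends only on }\partial x\text{ and }\partial y.
\end{equation}

\subsection{General position and regular neighborhoods}\label{sub:gp}
A complex formed by attaching finitely many cells to a compact polyhedron $Q$ is simple homotopy equivalent rel $Q$ to a polyhedron of the same relative dimension: one makes the attaching maps simplicial and uses simplicial mapping cones \cite[\S7]{Co}. We make this replacement whenever general position is to be applied.

Let $Q\subseteq R$ be a compact subpolyhedron with $Q\cap\partial R=B$. We use the following two facts \cite[Chs.~3, 5]{RS}, \cite[Ch.~6]{Ze}.
\begin{itemize}
\item Let $P\supseteq Q$ be a compact polyhedron with $\dim(P-Q)\leq p$ and $\dim(P-B)\leq q$, where $p\leq q\leq3$. Any map $P\to R$ extending the inclusion of $Q$ is homotopic rel $Q$ to a PL map $f$ which sends $P-B$ into $\operatorname{int}R$ and whose \emph{singular set} $\{x: f^{-1}f(x)\neq\{x\}\}$ has dimension at most $p+q-n$. Thus the singular set is finite if $p+q\leq n$, and $f$ is an embedding if $p+q<n$.
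\item A regular neighborhood $W$ of $Q$ in $R$ is a compact $n$-manifold with boundary $A\sqcup B$, where $A$ is its frontier. It collapses to $Q$, and $W-Q$ deformation retracts to $A$.
\end{itemize}

\subsection{Torsion and duality}\label{sub:tor}
Let $(X,Q)$ be a finite CW pair with $X$ connected, and let $H$ be a quotient of $\pi_1(X)$. Call the pair \emph{simply acyclic over} $H$ if the cellular chain complex $C_*(X,Q;\mathbb ZH)$, based by the cells, is acyclic and has zero torsion in $\operatorname{Wh}(H)$. This property is unaffected by subdivision and by simple homotopy equivalences rel $Q$. For connected $Q$, the inclusion $Q\hookrightarrow X$ is a simple homotopy equivalence exactly when it induces a $\pi_1$-isomorphism and $(X,Q)$ is simply acyclic over $\pi_1(X)$. See \cite{Co}, \cite{Mi1}.

We also need duality for torsion \cite[\S10]{Mi1}, \cite[Ch.~2]{Wa2}. Let $(W,A,B)$ be a compact connected cobordism, and let $H$ be a quotient of $\pi_1(W)$ through which the orientation character $\omega_1$ factors. \emph{If $(W,B)$ is simply acyclic over $H$, then so is $(W,A)$.} Indeed, reading a handle decomposition from the other end replaces each boundary matrix, up to sign, by its conjugate transpose for the involution $g\mapsto\omega_1(g)g^{-1}$. That operation preserves acyclicity and the vanishing of torsion.

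\section{Commutators of disks}\label{sec:disk}

Let $K$ be as in Theorem~\ref{main}, with normal generators $a_1,\dots,a_r$. Since $K$ is perfect, we may write
\begin{equation}\label{words}
a_i=\prod_j\,[l_{ij},k_{ij}]
\end{equation}
with $l_{ij},k_{ij}\in K$. These elements die in $R$, so there are $x_{ij},y_{ij}\in\pi_2(R,B)$ with $\partial x_{ij}=l_{ij}$ and $\partial y_{ij}=k_{ij}$. Define the \emph{commutator disks}
\[
d_i=\prod_j\,[x_{ij},y_{ij}]\in\pi_2(R,B),
\]
and note that $\partial d_i=a_i$.

Represent each $d_i$ by a map of a $2$-disk, and attach that disk to $B$ by the boundary map. This gives a complex $Z$ with $\pi_1(Z)=\pi/K$, together with a map $f:Z\to R$ extending the inclusion of $B$. If $e_i\in\pi_2(Z,B)$ denotes the class of the $i$th cell, then $f_\#e_i=d_i$.

\begin{lemma}[Commutator Disk Lemma]\label{disk}
One can attach $r$ cells of dimension $3$ to $Z$ so that, for the resulting complex $X$,
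\begin{enumerate}
\item $f$ extends to a map $X\to R$, and
\item $(X,B)$ is simply acyclic over $\pi_1(X)=\pi/K$.
\end{enumerate}
\end{lemma}

\begin{proof}
The image of $\partial:\pi_2(Z,B)\to\pi$ is $K$. Choose $u_{ij},v_{ij}\in\pi_2(Z,B)$ with $\partial u_{ij}=l_{ij}$ and $\partial v_{ij}=k_{ij}$, and put
\begin{equation}\label{ci}
c_i=\prod_j\,[u_{ij},v_{ij}].
\end{equation}
The classes $f_\#u_{ij}$ and $f_\#v_{ij}$ have the same boundaries as $x_{ij}$ and $y_{ij}$. So by \eqref{comm},
\[
f_\#c_i=d_i=f_\#e_i.
\]
Thus $e_ic_i^{-1}$ has trivial image in $\pi_2(R,B)$. In particular it has trivial boundary, and so equals $\iota(s_i)$ for some $s_i\in\pi_2(Z)$. The class $f_\#s_i\in\pi_2(R)$ dies in $\pi_2(R,B)$, hence comes from an element of $\pi_2(B)$. Subtracting that element from $s_i$ leaves $\iota(s_i)$ unchanged and makes $f_\#s_i=0$. Attach the $3$-cells along $s_1,\dots,s_r$. Then (1) holds.

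The complex $C_*(X,B;\mathbb Z[\pi/K])$ is concentrated in degrees $2$ and $3$. Let $h:\pi_2(Z,B)\to C_2$ be the Hurewicz homomorphism, defined by lifting disks to the cover. The $h(e_i)$ form the cellular basis of $C_2$, and the $i$th $3$-cell has boundary
\[
h(\iota(s_i))=h(e_i)-h(c_i).
\]
Since $c_i$ is a product of commutators and $C_2$ is abelian, $h(c_i)=0$. So the boundary matrix is the identity, which proves (2).
\end{proof}

\section{The Embedded Manifold Plus Construction}\label{sec:main}

The original proof of Theorem~\ref{main} in \cite{GT06} takes the abstract manifold plus construction as given. It then moves that cobordism into $R$ by means of torsion duality and the relative $s$-cobordism theorem. The proof in \cite{GT13} begins with arbitrary $2$-handles in $R$ and corrects them one at a time by spherical alterations. The corrections are controlled by surgered surfaces and equivariant intersection numbers, and a $\pi$-$\pi$ argument is added when $n=6$. Galatius and Randal-Williams \cite[Th.~C]{GRW} prove, in the smooth category, the stronger statement that the space of such embeddings of a given one-sided $h$-cobordism is contractible. They do so once by embedding calculus and once by a semi-simplicial resolution.

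Of these tools we keep only torsion duality. The commutator disks need no correction, and $W$ is a manifold because it is a regular neighborhood.

\begin{proof}[Proof of Theorem~\ref{main}]
\textbf{Step I. [Mapping in a plus construction]}
Attach $2$-cells to $B$ along $a_1,\dots,a_r$. The inclusion of $B$ into $R$ extends over these cells, and since $2+2<n$ the extension may be taken to be an embedding. Replace $R$ by a regular neighborhood of its image. Then $K$ still dies in $R$, and $\pi\to\pi_1(R)$ is now surjective.

Apply Lemma~\ref{disk} in this smaller manifold to obtain $f:X\to R$. Because $f$ extends the inclusion of $B$, it is surjective on fundamental groups.

\medskip\noindent\textbf{Step II. [Capping off double points]}
We find a compact polyhedron $Y\subseteq R$, with $Y\cap\partial R=B$ and $\dim(Y-B)\leq3$, which is simple homotopy equivalent to $X$ rel $B$.

Take $X$ to be a polyhedron and put $f$ in general position rel $B$. Since $3+3\leq n$, the singular set is finite, and it misses $B$. If it is empty, as happens when $n\geq7$, let $Y=f(X)$.

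Otherwise, triangulate so that $f$ is simplicial and the singular points are vertices. Then $f(X)$ is just $X$ with certain vertices identified. In each fiber containing more than one point, pair one point with each of the others, and list all the resulting pairs as $(p_t,q_t)$. Choose an edge path $\gamma_t$ in $X$ from $p_t$ to $q_t$. Since $f$ is surjective on fundamental groups, we can precede $\gamma_t$ by a loop so as to make the closed path $f\gamma_t$ null-homotopic in $R$. Let $Y$ be $f(X)$ with a $2$-cell attached along each $f\gamma_t$. The inclusion of $f(X)$ into $R$ extends over $Y$. Since $2+3<n$, general position rel $f(X)$ makes the extension an embedding.

To compare $X$ with $Y$, form $X'$ by adding to $X$, for each $t$, an edge $\epsilon_t$ from $q_t$ to $p_t$ and a $2$-cell along $\gamma_t\epsilon_t$. Each $\epsilon_t$ is a free face, so $X'$ collapses to $X$. The edges $\epsilon_t$ form a forest disjoint from $B$, and crushing them one after another turns $X'$ into $Y$. Crushing an edge with distinct endpoints is a homotopy equivalence. It is simple because, on the cellular chains of the universal cover, it is onto with kernel the elementary complex spanned by that edge and its boundary. Hence $X\hookrightarrow X'\to Y$ is a simple homotopy equivalence rel $B$.

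\medskip\noindent\textbf{Step III. [Thickening]}
Let $W$ be a regular neighborhood of $Y$ in $R$, and let $A=\partial W-B$. Since $W$ collapses to $Y$, it is simple homotopy equivalent to $X$ rel $B$. Therefore $\pi\to\pi_1(W)$ is surjective with kernel $K$, and $(W,B)$ is simply acyclic over $\pi_1(W)$. By duality, so is $(W,A)$.

Finally, paths and $2$-disks in $W$ can be pushed off $B$ using a collar, and then off $Y$ by general position, since $2+3<n$. So $W-Y$ is connected and $\pi_1(W-Y)\to\pi_1(W)$ is an isomorphism. As $W-Y$ deformation retracts to $A$, the same is true of $A$. By Section~\ref{sub:tor}, $A\hookrightarrow W$ is a simple homotopy equivalence.
\end{proof}

\begin{remark}
As Guilbault and Tinsley point out in \cite{GT13}, a proof of this kind also establishes the existence of abstract plus cobordisms. Given $B$ and $K$, the loops $a_i$ preserve orientation because $K$ is perfect. So one may take $R$ to be $B\times[0,1]$ with $2$-handles attached along the $a_i$ in $B\times\{1\}$, using any framings.
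\end{remark}

\section{Embedding generalized plus constructions}\label{sec:gen}

We close with the extension of Theorem~\ref{main} found in \cite[\S5]{GT13}, whose terminology we adopt. For normal subgroups $K\leq L'$ of $\pi$, the group $K$ is \emph{strongly $L'$-perfect} if $K=[L',K]$. Suppose $(W,A,B)$ is a compact cobordism for which $\pi_1(B)\to\pi_1(W)$ is onto and $\pi_1(A)\to\pi_1(W)$ is an isomorphism, and let $L$ be a normal subgroup of $\pi_1(W)$. Then $(W,A,B)$ is a \emph{$(\operatorname{mod}L)$-plus cobordism} if $(W,A)$ is simply acyclic over $\pi_1(W)/L$.

\begin{theorem}[Generalized Embedded Manifold Plus Construction]\label{gen}
Let $K\leq L'$ be normal subgroups of $\pi$ which map trivially to $\pi_1(R)$. Assume that $K$ is strongly $L'$-perfect and is the normal closure of finitely many elements. Then $R$ contains a $(\operatorname{mod}L'/K)$-plus cobordism $(W,A,B)$ such that $\pi\to\pi_1(W)$ has kernel $K$.
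\end{theorem}

\begin{proof}
Write the normal generators $a_i$ of $K$ in the form \eqref{words}, now with $l_{ij}\in L'$ and $k_{ij}\in K$. No inverses of commutators are needed, because $[l,k]^{-1}=[l^{-1},lkl^{-1}]$. In Step~I, attach $2$-cells along the finitely many $l_{ij}$ as well as along the $a_i$. After shrinking $R$, the map $\pi\to\pi_1(R)$ is onto and kills $K$ and every $l_{ij}$.

We may therefore choose $x_{ij}$, $y_{ij}$, $d_i$, $Z$, $f$ and $v_{ij}$ as in Section~\ref{sec:disk}. The $u_{ij}$ need not exist, so we replace \eqref{ci} by
\[
c_i=\prod_j\,(l_{ij}\cdot v_{ij})\,v_{ij}^{-1}.
\]
By \eqref{white} and \eqref{comm}, $f_\#$ sends the $j$th factor to $[x_{ij},f_\#v_{ij}]=[x_{ij},y_{ij}]$. Hence $f_\#c_i=d_i$, and the proof of Lemma~\ref{disk}(1) produces $X$ and $f:X\to R$, with $\pi_1(X)=\pi/K$. With coefficients in $\mathbb Z[\pi/L']$ we have
\[
h(c_i)=\sum_j\,(l_{ij}-1)\,h(v_{ij})=0.
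\]
So the boundary matrix is again the identity, and $(X,B)$ is simply acyclic over $\pi/L'$.

Step~II applies without change. So does Step~III, with simple acyclicity taken over $\pi/L'$. Duality is available over that group because the loops in $L'$ contract in the original manifold $R$ and hence preserve orientation. We conclude that $\pi\to\pi_1(W)$ is onto with kernel $K$, that $\pi_1(A)\to\pi_1(W)$ is an isomorphism, and that $(W,A)$ is simply acyclic over $\pi/L'=\pi_1(W)/(L'/K)$.
\end{proof}

\end{document}
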